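\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathcal R_2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Ritt's theorems for Laurent polynomials]{A short proof of Ritt's theorems for Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 30D05; Secondary 14H30}
\keywords{Ritt's theorems, functional decomposition, Laurent polynomials}

\begin{abstract}
Pakovich and Zieve extended both theorems of Ritt on polynomial decompositions to rational functions with at most two poles. We give a short self-contained proof of this extension, which includes the theorems of Ritt themselves. An argument about a bipartite graph replaces the theory of reducible curves $A(x)-B(y)=0$, and one identity between non-negative integers replaces most of the case analysis for irreducible curves.
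\end{abstract}

\maketitle

\section{Introduction}

All rational functions in this paper have complex coefficients, and those which are composed or decomposed are non-constant. A rational function of degree greater than one is \emph{indecomposable} if it is not a composition of two rational functions of smaller degrees. A \emph{maximal decomposition} of a function is its representation as a composition of indecomposable functions. We write $A\circ C\sim B\circ D$ if $A=B\circ\mu$ and $C=\mu^{-1}\circ D$ for a M\"obius transformation $\mu$.

Ritt \cite{ritt} proved two theorems about decompositions of polynomials. According to the first, one can pass from any maximal decomposition of a polynomial to any other by repeatedly changing two adjacent terms. The second lists the polynomial solutions of the equation
\begin{equation}\label{eq}
L=A\circ C=B\circ D .
\end{equation}
Pakovich \cite{pak} and Zieve \cite{zie} extended both theorems to the class $\RR$ of rational functions having a fibre with at most two points. Up to M\"obius transformations, these are the Laurent polynomials.

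The difficult part of this extension is the solution of \eqref{eq}. Zieve derives it from the classification by Bilu and Tichy \cite{bt} of curves $A(x)-B(y)=0$ having a component of genus zero with at most two points at infinity, together with results of Avanzi and Zannier \cite{az}. The paper \cite{bt} in turn builds on the work of Fried \cite{f1,f2} and Bilu \cite{bilu}. The proof of Pakovich is self-contained. It treats reducible curves by means of a generalization of Fried's theorem on Galois closures, and irreducible curves by a long analysis of the genus formula, which splits according to whether $A$ and $B$ have fibres with a common divisor of all multiplicities. Shorter arguments are known for parts of the theory. Zieve and M\"uller \cite[Appendix]{zm} simplified Ritt's proof of the second theorem for polynomials, Kulkarni, M\"uller, and Sury \cite{kms} reproved the results of \cite{bilu}, and Muzychuk and Pakovich \cite{mp} gave a group-theoretic proof of the first theorem for $\RR$.

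In this paper we prove the whole result using only L\"uroth's theorem, the Galois correspondence, basic properties of monodromy, and the Riemann--Hurwitz formula. In particular, the polynomial case is not assumed.

In Section \ref{s2} we remove common left and right factors from \eqref{eq}. We then solve the equation for \emph{dihedral} $L$, where the problem is to list pairs of subgroups of a dihedral group. This material is standard (cf. \cite[Section 3]{zie}).

In Section \ref{s3} we regard a fibre of $L$ as the set of edges of a bipartite graph, and show that either this graph is complete or $L$ is dihedral (Theorem \ref{dich}). This disposes of all reducible curves. The use of the monodromy at infinity goes back to Ritt. The closest earlier result is that of \cite{mp}: for a permutation group containing an element with at most two cycles, the lattice of imprimitivity systems is modular apart from dihedral exceptions.

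In Section \ref{s4} we treat the complete graph by counting the critical points of $D$. The count is the one used in \cite{ritt,f1,bt,pak,zm}, and the individual estimates are of a familiar kind (see \cite[Corollary 8.5 and Subsection 8.4]{pak}, and \cite[Appendix]{zm} for the polynomial case). The simplification is that, for a suitably chosen fibre, they add up to the single identity \eqref{main}. This identity covers one and two poles together, holds whether or not the multiplicities have a common divisor, and leads directly to the dihedral solutions and the sporadic one.

Finally, in Section \ref{s5} we deduce the first Ritt theorem for $\RR$ by the lower semimodularity argument of \cite{mp}, and so complete the proof of the following statement, which is Theorem 1.1 of \cite{pak}. Here
$$J_n=\frac12\left(z^n+\frac1{z^n}\right),$$
and $T_n$ is the Chebyshev polynomial, defined by $T_n\circ J_1=J_n$.

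\begin{theorem}\label{thm}
Let $L\in\RR$, and let $A,B,C,D$ be rational functions satisfying \eqref{eq}. Then there are $R,W,\tilde A,\tilde B,\tilde C,\tilde D\in\RR$ such that
\begin{equation}\label{red}
A=R\circ\tilde A,\quad B=R\circ\tilde B,\quad C=\tilde C\circ W,\quad D=\tilde D\circ W,\quad \tilde A\circ\tilde C=\tilde B\circ\tilde D
\end{equation}
and, possibly after interchanging $(A,C)$ and $(B,D)$, one of the following holds.
\begin{enumerate}
\item[1)] $\tilde A\circ\tilde C\sim z^n\circ z^rP(z^n)$ and $\tilde B\circ\tilde D\sim z^rP^n(z)\circ z^n$, where $P$ is a Laurent polynomial, $r\ge0$, $n\ge1$, and $\gcd(n,r)=1$.
\smallskip
\item[2)] $\tilde A\circ\tilde C\sim z^2\circ\frac{z^2-1}{z^2+1}S\big(\frac{2z}{z^2+1}\big)$ and $\tilde B\circ\tilde D\sim(1-z^2)S^2(z)\circ\frac{2z}{z^2+1}$, where $S$ is a polynomial.
\smallskip
\item[3)] $\tilde A\circ\tilde C\sim T_n\circ T_m$ and $\tilde B\circ\tilde D\sim T_m\circ T_n$, where $m,n\ge1$ are coprime.
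\smallskip
\item[4)] $\tilde A\circ\tilde C\sim T_n\circ J_m$ and $\tilde B\circ\tilde D\sim J_m\circ z^n$, where $m,n\ge1$ are coprime.
\smallskip
\item[5)] $\tilde A\circ\tilde C\sim -T_{nl}\circ\frac12\big(\varepsilon z^m+\frac1{\varepsilon z^m}\big)$ and $\tilde B\circ\tilde D\sim T_{ml}\circ J_n$, where $m,n\ge1$ are coprime, $l>1$, and $\varepsilon^{nl}=-1$.
\smallskip
\item[6)] $\displaystyle\tilde A\circ\tilde C\sim(z^2-1)^3\circ\frac{3(3z^4+4z^3-6z^2+4z-1)}{(3z^2-1)^2}$ and

\smallskip\noindent
$\displaystyle\tilde B\circ\tilde D\sim(3z^4-4z^3)\circ\frac{4(9z^6-9z^4+18z^3-15z^2+6z-1)}{(3z^2-1)^3}$.
\end{enumerate}
Moreover, any two maximal decompositions of $L$ are joined by a chain of maximal decompositions, each obtained from the preceding one by replacing two adjacent functions with two functions having the same composition.
\end{theorem}

\section{Functional equation $L=A\circ C=B\circ D$}\label{s2}

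\subsection{Preliminaries}
If $F\circ H\in\RR$, then clearly $F,H\in\RR$. We call a solution of \eqref{eq} \emph{reduced} if
$$\C(C,D)=\C(z),\qquad \C(C)\cap\C(D)=\C(L).$$

\begin{lemma}\label{luroth}
Every solution of \eqref{eq} can be written in the form \eqref{red}, where the solution $\tilde A\circ\tilde C=\tilde B\circ\tilde D$ is reduced.
\end{lemma}

\begin{proof}
By L\"uroth's theorem $\C(C,D)=\C(W)$ for some $W$. Write $C=\tilde C\circ W$ and $D=\tilde D\circ W$, so that $\C(\tilde C,\tilde D)=\C(z)$. The field $\C(\tilde C)\cap\C(\tilde D)$ contains the non-constant function $A\circ\tilde C=B\circ\tilde D$. Hence it has a generator $\tilde L=\tilde A\circ\tilde C=\tilde B\circ\tilde D$, and this function equals $R\circ\tilde L$ for some $R$. Cancelling $\tilde C$ and $\tilde D$ on the right gives $A=R\circ\tilde A$ and $B=R\circ\tilde B$.
\end{proof}

\begin{lemma}\label{power}
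In a reduced solution, $A$ and $B$ cannot both be $k$th powers of rational functions with $k>1$.
\end{lemma}

\begin{proof}
If $A=A_1^k$ and $B=B_1^k$, then $A_1\circ C$ is a constant multiple of $B_1\circ D$. So it is a non-constant element of $\C(L)$ of degree less than $\deg L$, which is impossible.
\end{proof}

By a \emph{change of coordinates} we mean the replacement of $A,B,C,D$ by
$$\mu_0\circ A\circ\mu_1^{-1},\quad \mu_0\circ B\circ\mu_2^{-1},\quad \mu_1\circ C\circ\mu_3,\quad \mu_2\circ D\circ\mu_3,$$
where the $\mu_i$ are M\"obius transformations. It takes reduced solutions to reduced ones. We say that a solution is \emph{of type} $i)$ if a change of coordinates, possibly followed by the interchange of $(A,C)$ and $(B,D)$, turns it into one displayed in item $i)$ of Theorem \ref{thm}.

\emph{Until the end of Section \ref{s4}, equation \eqref{eq} denotes a reduced solution with $L\in\RR$.} We choose coordinates so that the set of poles of each of $L,A,B$ is $\{\infty\}$ or $\{0,\infty\}$, and denote by $d\in\{1,2\}$ the number of poles of $L$.

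For a rational function $F$ and $c\in\C$ put $\delta_F(c)=\deg F-|F^{-1}(c)|$. If $F$ has $k$ distinct poles, the Riemann--Hurwitz formula reads
\begin{equation}\label{rh}
\sum_{c\in\C}\delta_F(c)=\deg F+k-2 .
\end{equation}
In particular, a polynomial of degree $n>1$ has only one finite critical value if and only if some finite value has only one preimage. In this case it equals $z^n$ in suitable affine coordinates. We also note that if $F^{-1}(c)$ contains no simple point of $F$, then
\begin{equation}\label{half}
\delta_F(c)\ge\tfrac12\deg F,
\end{equation}
with equality only if all points of $F^{-1}(c)$ are double.

\subsection{Solutions with dihedral $L$}
We call $L$ \emph{dihedral} if it has exactly two finite critical values and all its multiplicities over them are at most two.

\begin{proposition}\label{dih}
Let $L$ be dihedral. Then \eqref{eq} is of type $3)$ if $d=1$, and of type $4)$ or $5)$ if $d=2$.
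\end{proposition}

\begin{proof}
We start with two remarks. First, let $F$ be a Laurent polynomial with two poles such that all zeros of $F^2-1$ have even multiplicity. Then $F^2-1=M^2$ for a Laurent polynomial $M$. As $(F+M)(F-M)=1$, both factors are monomials, so
\begin{equation}\label{pell}
F=\tfrac12(\gamma z^N+\gamma^{-1}z^{-N}),\qquad \gamma\in\C^*,\quad N\ge1 .
\end{equation}

Second, the extension $\C(z)/\C(J_N)$ is Galois, and its group $G_N$ consists of the rotations $z\mapsto\zeta z$ and the reflections $z\mapsto\zeta/z$, where $\zeta^N=1$. Consider a subgroup containing exactly $m$ rotations, so that $m\mid N$. Its fixed field is $\C(z^m)$ if it contains no reflection. If it contains the reflection $z\mapsto\alpha^{-2}/z$, where $\alpha^{2N}=1$, then its fixed field is $\C(J_m(\alpha z))$.

Now place the finite critical values of $L$ at $\pm1$. Let $d=1$ and $N=\deg L$. By \eqref{rh}, $L^2-1$ has $N-1$ double zeros, and hence two simple zeros, which we place at $\pm1$. Then $F=L\circ J_1$ has the form \eqref{pell}, and $F(1/z)=F(z)$ gives $\gamma=\pm1$. So we may assume that $L=T_N$. The fields $\C(C\circ J_1)$ and $\C(D\circ J_1)$ contain $J_N$ and are fixed by $z\mapsto1/z$. Hence we may take $C=T_m$ and $D=T_n$, where $m$ and $n$ divide $N$. Since the solution is reduced, $\gcd(m,n)=1$ and $N=mn$. This is type 3).

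Let $d=2$. By \eqref{rh} all zeros of $L^2-1$ are double, so after rescaling $z$ we have $L=J_N$. The subgroups of $G_N$ corresponding to $\C(C)$ and $\C(D)$ intersect trivially and generate $G_N$. Therefore the numbers $m$ and $n$ of rotations in them are coprime, $N=mnl$ for an integer $l$, and at least one of the subgroups contains a reflection. For $\alpha^{2N}=1$ the substitution $z\mapsto z/\alpha$ changes $L$ at most by a sign, so we may assume that a chosen reflection is $z\mapsto1/z$.

If only one subgroup contains a reflection, we may thus take $C=J_m$ and $D=z^n$. Then $J_{mn}\in\C(C)\cap\C(D)$, so $l=1$, and we have type 4).

If both do, their orders are $2m$ and $2n$, so $4mn\le|G_N|$ and $l>1$. By symmetry we may assume that $n$ is odd, and then take
$$C=\tfrac12\big(\varepsilon z^m+\varepsilon^{-1}z^{-m}\big),\qquad D=J_n,\qquad \varepsilon^{nl}=\pm1 .$$
Here $A=\varepsilon^{nl}T_{nl}$ and $B=T_{ml}$. If $l$ is odd, we achieve $\varepsilon^{nl}=-1$ by replacing $C$ with $-C$ if necessary. If $l$ is even, then $\varepsilon^{nl}=-1$ already, since otherwise $J_{N/2}=\pm T_{nl/2}\circ C=T_{ml/2}\circ D$ would belong to $\C(J_N)$. This is type 5).
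\end{proof}

\section{Irreducible and reducible solutions}\label{s3}

From now on put $n=\deg A$ and $m=\deg B$. For a generic $t\in\C$ let
$$\Omega=L^{-1}(t),\qquad X=A^{-1}(t),\qquad Y=B^{-1}(t).$$
Since $z\in\C(C,D)$, the map $(C,D)$ identifies $\Omega$ with a subset of $X\times Y$. Thus $\Omega$ is the set of edges of a bipartite graph $\Gamma$ with parts $X$ and $Y$. The vertices in $X$ have valency $\deg C$, and those in $Y$ have valency $\deg D$. We call the solution \emph{irreducible} if $\Omega=X\times Y$, that is, if $\deg L=nm$. Geometrically, this means that $(C,D)$ parametrizes the whole curve $A(x)=B(y)$.

Let $G$ be the fundamental group, based at $t$, of $\C$ with the critical values of $L$ removed. It acts compatibly and transitively on $\Omega$, $X$, and $Y$. It is generated by loops $\sigma_c$ around the finite critical values $c$, whose product in a suitable order is a loop $\sigma$ around infinity. The cycle lengths of these loops on $\Omega$, $X$, $Y$ are the multiplicities of $L$, $A$, $B$ over the corresponding points. In particular, $\sigma$ has $d$ orbits on $\Omega$.

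The graph $\Gamma$ is connected. Indeed, by the Galois correspondence the condition $\C(C)\cap\C(D)=\C(L)$ says that the stabilizers of the two ends of an edge generate $G$. Both stabilizers preserve the component containing this edge, while $G$ is transitive on the edges.

It follows that $A$ and $B$ cannot both have two poles. Otherwise $\sigma$ would have two orbits on each of $\Omega,X,Y$, and edges from different orbits would have no common vertex. So we may assume, in this section and the next, that \emph{$A$ is a polynomial}.

\begin{theorem}\label{dich}
Either the solution \eqref{eq} is irreducible, or $d=2$ and $L$ is dihedral.
\end{theorem}

\begin{proof}
Identify $X$ with $\Z/n$ so that $\sigma$ acts as $x\mapsto x+1$.

Suppose first that $B$ has $d$ poles. Then distinct orbits of $\sigma$ on $\Omega$ lie over distinct orbits on $Y$. So the edges at a vertex $y\in Y$ form one orbit of the stabilizer of $y$ in $\langle\sigma\rangle$, and the neighbours of $y$ form a coset of a subgroup of $\Z/n$. This subgroup has order $\deg D$, and therefore does not depend on $y$. As $\Gamma$ is connected, it is the whole of $\Z/n$. Thus $\Omega=X\times Y$.

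In the remaining case $d=2$ and $B$ is a polynomial. Identify $Y$ with $\Z/m$ in the same way, and put $l=\gcd(n,m)$. The orbits of $\sigma$ on $X\times Y$ are the $l$ sets on which $x-y$ is constant modulo $l$, and $\Omega$ is the union of two of them. If $l=2$, we are done, so let $l\ge3$.

Adjacency in $\Gamma$ depends only on residues modulo $l$. Reducing both parts modulo $l$, we obtain a connected graph $\Delta$ with $2l$ vertices of valency two, that is, a cycle of length $2l\ge6$. Distinct vertices of such a cycle have distinct sets of neighbours. Hence two vertices of $\Gamma$ have the same image in $\Delta$ if and only if they have the same neighbours. Consequently $G$ acts on $\Delta$, preserving its parts and permuting its edges transitively.

The group $\langle\sigma\rangle$ preserves $x-y$ modulo $l$, so it is not transitive on the edges of $\Delta$. Since the loops $\sigma_c$ generate $G$ and have product $\sigma$, at least two of them act on $\Delta$ non-trivially. An automorphism of a cycle which fixes two adjacent vertices is trivial, so these two loops have no fixed points in $\Omega$. By \eqref{half} each of them contributes at least $\frac12\deg L$ to the sum $\sum_c\delta_L(c)$, which equals $\deg L$ by \eqref{rh}. Hence all their cycles have length two, and $L$ has no other finite critical values.
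\end{proof}

\section{Description of irreducible solutions of equation \eqref{eq}}\label{s4}

In this section the solution \eqref{eq} is irreducible, so that $\deg D=n$ and $\deg C=m$. If $n=1$, we may take $A=D=z$, which is type 1) with $r=0$. The case $m=1$ is symmetric. We therefore assume that $n,m>1$.

\subsection{Ramification formula and related lemmas}
Let $\mathcal A_c$ and $\mathcal B_c$ be the lists of multiplicities of $A$ and $B$ over a point $c$. A cycle of length $a$ on $X$ and a cycle of length $b$ on $Y$ produce $\gcd(a,b)$ cycles of length $\operatorname{lcm}(a,b)$ on $\Omega=X\times Y$. So each pair $a\in\mathcal A_c$, $b\in\mathcal B_c$ accounts for $\gcd(a,b)$ points of $L^{-1}(c)$. At these points $L$ has multiplicity $\operatorname{lcm}(a,b)$, and $D$ has multiplicity $a/\gcd(a,b)$. Thus the number of critical points of $D$ in $L^{-1}(c)$, counted with multiplicity, is
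$$\rho(c)=\sum_{a\in\mathcal A_c}\sum_{b\in\mathcal B_c}\big(a-\gcd(a,b)\big).$$
Altogether $D$ has $2n-2$ critical points. If $B$ has $k$ poles, then the $d$ poles of $L$ make up $k$ fibres of $D$ and account for $kn-d$ of them. Hence
\begin{equation}\label{count}
\sum_{c\in\C}\rho(c)=
\begin{cases}
0&\text{if $B$ has two poles,}\\
n+d-2&\text{if $B$ is a polynomial.}
\end{cases}
\end{equation}
In the second case, taking $c=\infty$ above, we also get $d=\gcd(n,m)$.

\begin{lemma}\label{gcd}
For any positive integers $a,b_1,\dots,b_q$,
$$\sum_{j=1}^q\big(a-\gcd(a,b_j)\big)\ge a-\gcd(a,b_1,\dots,b_q).$$
\end{lemma}

\begin{proof}
The $j$th term is the cardinality of the set $\{\zeta\in\C:\zeta^a=1,\ \zeta^{b_j}\ne1\}$, and the right side is the cardinality of the union of these sets.
\end{proof}

The next lemma allows us to look for $A$ and $B$ only.

\begin{lemma}\label{left}
If $A$ and $B$ are the left factors displayed in item $1)$, $2)$, or $6)$ of Theorem \ref{thm}, then \eqref{eq} is of the corresponding type.
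\end{lemma}

\begin{proof}
The displayed right factors $C_0,D_0$ satisfy $A\circ C_0=B\circ D_0$ and $\deg D_0=\deg A$. This is immediate in 1) and 2). In 6), following \cite[Section 3]{zie}, we use an intermediate function $u$. Namely, $C_0=(u+1)v$ and $D_0=(u^3+4)/3$, where
$$u=\frac{6z-2}{3z^2-1},\qquad v=\frac{3z^2-2z+1}{3z^2-1},\qquad 3v^2=u^2-2u+3 .$$
Hence $\deg D_0=6$ and $C_0^2-1=(u^4+4u)/3=uD_0$, so that $(C_0^2-1)^3=(3D_0-4)D_0^3$.

Since $\Omega=X\times Y$, a generic point $(C_0(w),D_0(w))$ has the form $(C(z),D(z))$. Writing $z=Q(C,D)$ with rational $Q$, we obtain $C_0=C\circ\mu$ and $D_0=D\circ\mu$ for $\mu=Q(C_0,D_0)$. Finally, $\deg\mu=1$ because $\deg D_0=n=\deg D$.
\end{proof}

\subsection{The case where $B$ has two poles or $A$ is a power}

\begin{proposition}\label{twopoles}
If $B$ has two poles, then either $L$ is dihedral or \eqref{eq} is of type $1)$.
\end{proposition}

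\begin{proof}
By \eqref{count}, for each $c\in\C$ every $a\in\mathcal A_c$ divides every $b\in\mathcal B_c$. So by \eqref{half} each finite critical value of $A$ contributes at least $m/2$ to the sum $\sum_c\delta_B(c)=m$. If $A$ has more than one such value, then it has exactly two, $B$ has no others, and over them all $b$ equal $2$ and all $a$ divide $2$. Then $L$ is dihedral.

Otherwise we may assume that $A=z^n$. The multiplicities of the zeros of $B$ are divisible by $n$, so $B=z^rP^n$ with a Laurent polynomial $P$ and $0\le r<n$. By Lemma \ref{power}, $\gcd(n,r)=1$, and Lemma \ref{left} applies.
\end{proof}

\begin{proposition}\label{cyclic}
If $A$ and $B$ are polynomials and one of them has only one finite critical value, then \eqref{eq} is of type $1)$ or $2)$.
\end{proposition}

\begin{proof}
We may assume that $A=z^n$. Then \eqref{count} becomes
$$\sum_{b\in\mathcal B_0}\big(n-\gcd(n,b)\big)=n+d-2,$$
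where every non-zero term lies between $n/2$ and $n-1$. If $d=1$, there is exactly one non-zero term, and it equals $n-1$. After a translation, $B=z^rP^n$ with $\gcd(n,r)=1$.

If $d=2$, there are exactly two non-zero terms, both equal to $n/2$. Then $n/2$ divides every $b\in\mathcal B_0$, so $n=2$ by Lemma \ref{power}. Placing the two zeros of $B$ of odd multiplicity at $\pm1$, we get $B=(1-z^2)S^2$. In both cases Lemma \ref{left} applies.
\end{proof}

\subsection{The case of polynomials with several critical values}

\begin{proposition}\label{general}
If $A$ and $B$ are polynomials, each with at least two finite critical values, then either $L$ is dihedral or \eqref{eq} is of type $6)$.
\end{proposition}

\begin{proof}
Let $\nu(c)$ be the number of ones in $\mathcal B_c$. Keeping in $\rho(c)$ only the terms with $b=1$, and then using $b\le2(b-1)$ for $b>1$, we obtain
\begin{equation}\label{simple}
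\rho(c)\ge\nu(c)\,\delta_A(c)\ge\big(m-2\delta_B(c)\big)\,\delta_A(c).
\end{equation}
If $\nu(c)\ge2$ for all finite critical values $c$ of $A$, then \eqref{count} and \eqref{rh} give $n\ge2(n-1)$, whereas $n\ge3$. So we may assume that $0$ is a critical value of $A$ with $\nu(0)\le1$. Write
$$\mathcal A_0=(a_1,\dots,a_p),\qquad \mathcal B_0=(b_1,\dots,b_q),\qquad e=\gcd(b_1,\dots,b_q),$$
where $b_2,\dots,b_q\ge2$. By \eqref{rh},
\begin{equation}\label{rest}
\sum_{c\ne0}\delta_A(c)=p-1,\qquad \sum_{c\ne0}\delta_B(c)=q-1,
\end{equation}
where the sums are over finite $c$. In particular, $p,q\ge2$.

Consider the four integers
\begin{align*}
s_1&=\rho(0)-\sum_{i}\big(a_i-\gcd(a_i,e)\big),\\
s_2&=\sum_{i}\big(e-\gcd(a_i,e)\big)-(e-1),\\
s_3&=\sum_{c\ne0}\rho(c)-(m-2q+2)(p-1),\\
\kappa&=m-2q+2-e=(b_1-e)+\sum_{j\ge2}(b_j-2).
\end{align*}
All of them are non-negative. For $s_1$ this is Lemma \ref{gcd}, applied to each $a_i$. For $s_2$ it is the same lemma, applied to the numbers $e,a_1,\dots,a_p$, whose greatest common divisor is $1$ by Lemma \ref{power}. For $s_3$ it follows from \eqref{simple} and \eqref{rest}, since $\delta_B(c)\le q-1$ for $c\ne0$. For $\kappa$ it is clear from the last expression. Adding the first three lines and using \eqref{count}, we obtain
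\begin{equation}\label{main}
s_1+s_2+s_3+(p-1)\kappa=d-1\le1 .
\end{equation}

Thus $\kappa\le1$. It follows that $b_1=e$. Indeed, otherwise $b_1-e=1$ and $b_2=\dots=b_q=2$. Since $e\mid b_1$, this gives $e=1$ and $b_1=2$, contrary to the definition of $e$. Consequently
\begin{equation}\label{s1}
s_1=\sum_{i}\sum_{j\ge2}\big(a_i-\gcd(a_i,b_j)\big).
\end{equation}

\smallskip\noindent\emph{Case 1: $\kappa=0$.}
Here $b_2=\dots=b_q=2$ and $b_1=e\le2$. Every term in \eqref{s1} is even, so $s_1=0$ and all $a_i\le2$. Moreover, $s_3=0$. For $d=1$ this is immediate from \eqref{main}. For $d=2$ both $m$ and $n$ are even. Hence $e=2$, and $s_2+1$, being the number of ones in $\mathcal A_0$, is even. So $s_2=1$, and again $s_3=0$.

\smallskip\noindent\emph{Case 2: $\kappa=1$.}
Here \eqref{main} gives $d=p=2$ and $s_1=s_2=s_3=0$. One of $b_2,\dots,b_q$ equals $3$, and the others equal $2$. By \eqref{s1} they are all divisible by every $a_i$, and some $a_i$ exceeds $1$. Hence $q=2$, $b_2=3$, and $a_1,a_2,b_1$ divide $3$. So each of $\mathcal A_0,\mathcal B_0$ is $(1,3)$ or $(3,3)$. As $\gcd(n,m)=2$, both possibilities occur.

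\smallskip
In both cases $s_3=0$. Let $c\ne0$ be a finite critical value of $A$. Then $s_3=0$ forces $\delta_B(c)=q-1$, as well as equality in both parts of \eqref{simple}. By \eqref{rest}, $c$ is the only non-zero finite critical value of $B$. Since $c$ was arbitrary, it is also the only one of $A$. The second equality in \eqref{simple} says that all $b\in\mathcal B_c$ are at most $2$, and some $b$ equals $2$ because $\delta_B(c)>0$. The first equality then says that all $a\in\mathcal A_c$ divide $2$.

In Case 1 we conclude that $L$ is dihedral. In Case 2 we scale so that $c=-1$, and interchange $A$ and $B$ if necessary so that $\mathcal A_0=(3,3)$ and $\mathcal B_0=(1,3)$. In suitable affine coordinates $A=\alpha(z^2-1)^3$ and $B=\beta z^3(3z-4)$. The non-zero finite critical values of these polynomials are $-\alpha$ and $-\beta$. Hence $\alpha=\beta=1$, and Lemma \ref{left} gives type 6).
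\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s5}

By Theorem \ref{dich} and Propositions \ref{dih}, \ref{twopoles}, \ref{cyclic}, and \ref{general}, every reduced solution with $L\in\RR$ is of one of the types 1)--6). The first part of Theorem \ref{thm} now follows from Lemma \ref{luroth}. Indeed, in a change of coordinates $\mu_0$ and $\mu_3$ are absorbed by $R$ and $W$, while $\mu_1$ and $\mu_2$ are absorbed by the relation $\sim$. All the functions in \eqref{red} are compositional factors of $L$, so they belong to $\RR$.

For the second part we need one more lemma.

\begin{lemma}\label{semi}
Let \eqref{eq} be a reduced solution with $L\in\RR$. If $A$ and $B$ are indecomposable, then so are $C$ and $D$.
\end{lemma}

\begin{proof}
Choose coordinates as in Section \ref{s2}. Suppose first that $d=2$ and $L$ is dihedral, so that the solution is of type 4) or 5). In the notation of Theorem \ref{thm}, indecomposability of the left factors gives $m=1$ with $n$ prime in type 4), and $m=n=1$ in type 5). In both types the right factors then have prime degrees.

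For all other $L$, Theorem \ref{dich} shows that every reduced solution with this $L$ is irreducible. In particular, $\deg C=\deg B>1$. Let $C=U\circ E$ with $\deg E>1$. Since $\C(C,D)=\C(z)\ne\C(E)$, we have $D\notin\C(E)$. So $\C(E)\cap\C(D)$ is a proper subfield of $\C(D)$ containing $\C(L)$, and it equals $\C(L)$ because $B$ is indecomposable. Hence the solution $L=(A\circ U)\circ E=B\circ D$ is also reduced. Therefore $\deg E=\deg B=\deg C$, and $\deg U=1$. The argument for $D$ is symmetric.
\end{proof}

Call two maximal decompositions \emph{linked} if they are joined by a chain as in Theorem \ref{thm}.

\begin{theorem}
Any two maximal decompositions $\mathcal D,\mathcal E$ of a function $L\in\RR$ are linked.
\end{theorem}

\begin{proof}
We use induction on $\deg L$. For indecomposable $L$ there is nothing to prove. Otherwise let $A$ and $B$ be the leftmost terms of $\mathcal D$ and $\mathcal E$, and let $C,D\in\RR$ be the compositions of the remaining terms.

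Suppose that $\C(C)=\C(D)$, so that $D=\mu\circ C$ and $A=B\circ\mu$ with $\deg\mu=1$. Replace the two leftmost terms $B,F$ of $\mathcal E$ by $A,\mu^{-1}\circ F$. The result is linked to $\mathcal D$ by the induction hypothesis for $C$.

If $\C(C)\ne\C(D)$, then $\C(C)\cap\C(D)=\C(L)$, because $A$ and $B$ are indecomposable. Write $\C(C,D)=\C(W)$, $C=\tilde C\circ W$, and $D=\tilde D\circ W$, taking $W=z$ if $\C(C,D)=\C(z)$. The solution $A\circ\tilde C=B\circ\tilde D$ is reduced, so $\tilde C$ and $\tilde D$ are indecomposable by Lemma \ref{semi}. Let $\mathcal W$ be a maximal decomposition of $W$, empty if $W=z$. By the induction hypothesis for $C$ and $D$, the decompositions $\mathcal D$ and $\mathcal E$ are linked to $A\circ\tilde C\circ\mathcal W$ and $B\circ\tilde D\circ\mathcal W$ respectively. The last two differ by a single replacement.
\end{proof}

\end{document}
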